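\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of integrality]{A short proof of integrality for
probabilities in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Britnell and Fulman proved that a large family of limiting probabilities in
the finite general linear, unitary and symplectic groups expand in powers of
$q^{-1}$ with integer coefficients. A short proof is given which treats the
three groups together and needs no parity argument, no enumeration of
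irreducible polynomials and no residues. Their congruence modulo 2 and their
result in fixed dimension follow by the same method. The limiting series are
shown to converge for all $q\ge 3$, and for $q=2$ in the general linear case.
This range is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many properties of a matrix over a finite field are conditions on the
exponents of its elementary divisors. For each irreducible polynomial these
exponents form a partition. The matrix is \emph{cyclic} when no such partition
has more than one part, \emph{semisimple} when every part is $1$, and
\emph{separable} when both conditions hold. Let $c_{\G(\infty,q)}$,
$ss_{\G(\infty,q)}$ and $s_{\G(\infty,q)}$ be the limits, as the dimension
grows, of the proportions of such elements in a family $\G$ of classical
groups.

Neumann and Praeger \cite{NP} estimated the proportions of cyclic and
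separable matrices, and Fulman \cite{F} and Wall \cite{W2} found the exact
limits
\[
s_{\GL(\infty,q)}=1-q^{-1},\qquad
c_{\GL(\infty,q)}=\frac{1-q^{-5}}{1+q^{-3}}.
\]
For the other classical groups, Fulman, Neumann and Praeger \cite{FNP} wrote
the limits as infinite products. The exponents in these products are
polynomials in $q$ with fractional coefficients, and yet one finds expansions
such as
\begin{equation}\label{sU}
s_{\U(\infty,q)}=1-q^{-1}-2q^{-3}+4q^{-4}-6q^{-5}+14q^{-6}-28q^{-7}+\cdots.
\end{equation}
They asked for an explanation. Separable elements are accessible to the
methods of Wall \cite{W2}, Lehrer \cite{Le}, and Lehrer and Segal \cite{LS}.
The general answer is due to Britnell and Fulman \cite[Theorem 13]{BF}: in
$\GL$, $\U$ and $\Symp$ the coefficients are integers, whatever set $\Lambda$
of partitions is allowed.

The proof in \cite{BF} is the only one known to us in this generality. It
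takes the three groups in turn, and rests on five counting functions for
irreducible polynomials and five product identities which they satisfy. Local
factors are expanded in two ways, in powers of $1-x^i$ and in powers of
$(1-x^i)/(1+x^i)$. The second expansion requires even coefficients, so a
congruence between centralizer orders and a chain of four lemmas are used to
fit the two together.

The purpose of this paper is to give a simpler proof. There are two changes.
First, the distinction between linear and unitary centralizers is carried by a
second variable. A single integral power series, independent of the group,
then supplies every local factor, and the parity argument and the division
into cases disappear. Second, this series is factored by removing one signed
monomial at a time. The procedure is controlled by a one-line inequality,
which justifies the rearrangement of products and also proves that the final
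series converges.

Much of the outline is inherited. The plan of splitting a local factor into
binomials and exchanging two products is that of \cite{BF}, whose treatment of
fixed dimension also uses two variables and the substitution $q\mapsto -q$. In
number theory the plan goes back to Estermann \cite{E} and Dahlquist \cite{D};
see \cite{A} for a survey, and Moree \cite{M} for two-variable factorizations
and products twisted by a character. Lemma \ref{factor} below is a form of
Witt's identity (see \cite[Section 2]{M}), and its inductive step is a
commutative version of Lazard elimination \cite{R}.

Section \ref{limit} contains the whole proof of the main theorem, followed by
the congruence between the general linear and unitary coefficients
\cite[Theorem 15]{BF}. The other two sections are complements. Section
\ref{finite} recovers the result in fixed dimension \cite[Theorem 18]{BF}.
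Section \ref{two} concerns $q=2$. The theorem in \cite{BF} names no range of
convergence, and we show that \eqref{sU} in fact diverges at $q=2$, although
its analytic continuation has the correct value there.

As in \cite{BF}, we take as known the cycle indices of the classical groups
and a classical summation of reciprocal centralizer orders. They are stated as
\eqref{cycle} and \eqref{hall} below, and they are the only results quoted in
the proof of the main theorem.

\section{Limiting coefficients and their parity}\label{limit}

In this section we prove an integrality lemma for Euler products and apply it
to the cycle index. For a real power series $f=\sum a_{ij}x^iy^j$ and
$r,r'>0$, put
\[
\|f\|_{r,r'}=\sum |a_{ij}|\,r^i(r')^j,\qquad \|f\|_r=\|f\|_{r,r},
\]
and use the same notation in one variable. The series of finite norm form a
Banach algebra. So if $\sum_\nu\|1-f_\nu\|<\infty$, then $\prod_\nu f_\nu$
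converges in norm, and it may be evaluated factor by factor when $|x|\le r$
and $|y|\le r'$.

\begin{lemma}\label{factor}
Suppose that $f\in\ZZ[[x,y]]$ satisfies $\|1-f\|<1$ in one of these norms.
Then there is a finite or infinite sequence of signed monomials
$M_\nu=\pm x^iy^j$ such that
\[
f=\prod_\nu(1-M_\nu)\qquad\text{and}\qquad\sum_\nu\|M_\nu\|<\infty .
\]
Each $M_\nu$ is divisible by a monomial occurring in $1-f$.
\end{lemma}

\begin{proof}
The hypothesis forces $f$ to have constant term $1$. Put $f_0=f$. If
$f_{\nu-1}\ne1$, choose a term of least total degree in $1-f_{\nu-1}$, replace
its coefficient by its sign, and call the result $M_\nu$. Put
$f_\nu=f_{\nu-1}/(1-M_\nu)$, so that
\[
1-f_\nu=\frac{(1-f_{\nu-1})-M_\nu}{1-M_\nu}.
\]
The divisibility assertion follows by induction. Each step lowers by one the
sum of the absolute values of the coefficients in the least degree, and
creates no terms of smaller degree. Hence every degree is cleared in finitely
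many steps, and $f=\prod_\nu(1-M_\nu)$.

Let $\delta_\nu=\|1-f_\nu\|$, and assume inductively that $\delta_{\nu-1}<1$.
The numerator above has norm exactly $\delta_{\nu-1}-\|M_\nu\|$, so
\[
\delta_\nu\le\frac{\delta_{\nu-1}-\|M_\nu\|}{1-\|M_\nu\|},
\qquad\text{that is,}\qquad
1-\delta_\nu\ge\frac{1-\delta_{\nu-1}}{1-\|M_\nu\|}.
\]
Therefore $\prod_\nu(1-\|M_\nu\|)\ge1-\delta_0>0$, and $\sum_\nu\|M_\nu\|$
converges.
\end{proof}

Now let $\G\in\{\GL,\U,\Symp\}$ and let $q$ be a prime power. Polynomials in
$z$ have coefficients in $\FF_{q^2}$ if $\G=\U$, and in $\FF_q$ otherwise. Let
$\Phi$ be the set of monic irreducible polynomials other than $z$, with
$z\pm1$ also omitted if $\G=\Symp$. For monic $\phi$ with $\phi(0)\neq0$, let
$\phi^*$ be the monic polynomial obtained by replacing each root $\beta$ by
$\beta^{-q}$ if $\G=\U$, and by $\beta^{-1}$ if $\G=\Symp$.

\begin{definition}
The \emph{blocks} $P$ and their \emph{signs} $\eps_P$ are as follows.
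\begin{enumerate}
\item For $\GL$, a block is a member of $\Phi$, and its sign is $1$.
\item For $\U$ and $\Symp$, a block is either a polynomial $\phi\in\Phi$ with
$\phi=\phi^*$, of sign $-1$, or a product $\phi\phi^*$ with $\phi\in\Phi$ and
$\phi\ne\phi^*$, of sign $1$.
\end{enumerate}
The \emph{size} $d_P$ is $\deg P$ for $\GL$ and $\U$, and $\frac12\deg P$ for
$\Symp$. Put
\[
Z_j(t)=\prod_P\bigl(1-\eps_P^{\,j}\,t^{d_P}\bigr),
\]
which depends only on the parity of $j$.
\end{definition}

The next lemma is a form of identities in \cite[Section 1.3]{FNP}. We prove it
directly. Let $e$ be the number of distinct polynomials $z\pm1$, so that $e=1$
for even $q$ and $e=2$ for odd $q$.

\begin{lemma}\label{zeta}
There are at most $2q^d$ blocks of size $d$. For $|t|<q^{-1}$ we have
$Z_0(t)=(1-qt)/\kappa(t)$, where $\kappa$ and $Z_1$ are given by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
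 & \GL & \U & \Symp\\ \hline
\kappa(t) & 1-t & 1+t & (1-t)^e\\
Z_1(t) & \ (1-qt)/(1-t)\ & \ (1+qt)/(1-t)\ & \ 1/(1-t).
\end{array}
\]
\end{lemma}

\begin{proof}
For $n\ge1$, the coefficient of $t^n$ in $1/Z_0(t)$ counts the products of
blocks of total size $n$. For $\GL$ these are the $(q-1)q^{n-1}$ monic
polynomials of degree $n$ with nonzero constant term. For $\U$ they are the
monic polynomials $\sum a_iz^i$ of degree $n$ fixed by $*$, the conditions
being $a_0^{q+1}=1$ and $a_i=a_0a_{n-i}^q$. There are $q+1$ choices for $a_0$,
then $q^2$ for each pair $a_i,a_{n-i}$ with $0<i<n/2$, and $q$ for the middle
coefficient if there is one. The total is $(q+1)q^{n-1}$. For $\Symp$, adjoin
the $e$ polynomials $(z\pm1)^2$ as extra blocks of size $1$. The products are
then the $q^n$ monic palindromic polynomials of degree $2n$. This gives $Z_0$
and the bound on the number of blocks.

For $\GL$ we have $Z_1=Z_0$. Otherwise a block $\phi$ of size $d$ contributes
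$1-t^{2d}$ to $Z_0Z_1$, and a block $\phi\phi^*$ of size $d$ contributes
$(1-t^d)^2$. So by the formula for $\GL$, the product $Z_0Z_1$ equals
\[
\prod_{\phi\in\Phi}(1-t^{2\deg\phi})=\frac{1-q^2t^2}{1-t^2}
\qquad\text{or}\qquad
\prod_{\phi\in\Phi}(1-t^{\deg\phi})=\frac{1-qt}{(1-t)^{e+1}}
\]
for $\U$ or $\Symp$ respectively. Now divide by $Z_0$.
\end{proof}

From now on, when $\G=\Symp$ we let $q$ range over the prime powers of one
fixed parity, so that $e$ is constant.

\begin{lemma}\label{euler}
Let $0<r\le\frac12$ and $f\in\ZZ[[x,y]]$. Suppose that $1-f$ has no terms of
total degree less than $2$, and that $\|1-f\|_r<1$. Then there is a series
$E\in\ZZ[[x]]$ with $\|E\|_r<\infty$ such that
\[
\prod_P f(q^{-d_P},\eps_Pq^{-d_P})=E(q^{-1})\qquad\text{for all } q\ge1/r.
\]
\end{lemma}

\begin{proof}
Factor $f$ by Lemma \ref{factor}. Each $M_\nu=\pm x^iy^j$ has degree
$k=i+j\ge2$, and its value at $(q^{-d_P},\eps_Pq^{-d_P})$ has modulus
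$q^{-kd_P}\le r^{-2}\|M_\nu\|_r\,q^{-2d_P}$. This is summable over $\nu$ and
$P$, so we may take the product over $P$ first. The factor $1-M_\nu$ then
contributes
\begin{equation}\label{contrib}
Z_j(t)\quad\text{if }M_\nu=x^iy^j,\qquad\quad
Z_0(t^2)/Z_j(t)\quad\text{if }M_\nu=-x^iy^j,
\end{equation}
where $t=q^{-k}$. By Lemma \ref{zeta}, this is the value at $x=q^{-1}$ of a
product, independent of $q$, of at most six series $(1\pm x^a)^{\pm1}$ with
$a\ge k-1\ge1$. Each of these lies in $\ZZ[[x]]$ and differs from $1$ in norm
by at most $2r^{k-1}=2r^{-1}\|M_\nu\|_r$. Their product over all $\nu$
therefore converges in norm, and it is the required series $E$.
\end{proof}

We turn to the probabilities. For a matrix $\alpha$ and a monic irreducible
polynomial $\phi$, let $\lambda_\phi(\alpha)$ be the partition formed by the
exponents of $\phi$ in the elementary divisors of $\alpha$. The following
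notion is that of \cite{BF}.

\begin{definition}
Let $\Lambda$ be any set of nonempty partitions. An element $\alpha$ of
$\GL(n,q)$, $\U(n,q)$ or $\Symp(2n,q)$ has \emph{$\Lambda$-type} if
$\phi\in\Phi$ and $\lambda_\phi(\alpha)\in\Lambda$ whenever
$\lambda_\phi(\alpha)$ is nonempty. Write $p_n$ for the proportion of such
elements, with $p_0=1$, and put $\Lambda_{\G(\infty,q)}=\lim_{n\to\infty}p_n$.
\end{definition}

Let $\lambda$ have $m_i$ parts equal to $i$, and let $\lambda'$ be its
conjugate. The cycle index states that
\begin{equation}\label{cycle}
\sum_{n\ge0}p_nu^n=\prod_P\Bigl(1+\sum_{\lambda\in\Lambda}
\frac{u^{d_P|\lambda|}}{C_\lambda(q^{d_P},\eps_P)}\Bigr),
\end{equation}
where
\[
C_\lambda(Q,\eps)=\prod_{i\ge1}\Bigl(Q^{(\lambda_i')^2}
\prod_{k=1}^{m_i}\bigl(1-(\eps/Q)^k\bigr)\Bigr).
\]
For $\GL$ this is due to Kung \cite{K} and Stong \cite{St}. For $\U$ and
$\Symp$ it expresses Wall's class sizes \cite{W1}; see \cite{F} and
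\cite{FNP}. Define
\[
w_\lambda(x,y)=x^{|\lambda|}\prod_{i\ge1}
\frac{y^{\lambda_i'(\lambda_i'-1)}}{(1-y)(1-y^2)\cdots(1-y^{m_i})},
\qquad g=1+\sum_{\lambda\in\Lambda}w_\lambda .
\]
These series have nonnegative integer coefficients. Since
$\lambda_i'(\lambda_i'-1)$ is even, we have
$1/C_\lambda(Q,\eps)=w_\lambda(1/Q,\eps/Q)$. So if we write
\[
f_P(u)=f\bigl(u^{d_P}q^{-d_P},\,\eps_Pq^{-d_P}\bigr)
\]
for a series $f$, then for all three groups \eqref{cycle} reads
$\sum p_nu^n=\prod_Pg_P(u)$.

To bound $g$ we use Hall's identity \cite{H} (see also \cite{St}),
\begin{equation}\label{hall}
1+\sum_{|\lambda|\ge1}w_\lambda(x,x)=\prod_{k\ge1}(1-x^k)^{-1}.
\end{equation}
Since $\prod_{k\ge1}(1-r^k)>(1-r)\bigl(1-\sum_{k\ge2}r^k\bigr)=1-r-r^2$, it
gives
\begin{equation}\label{bound}
\|g\|_r=g(r,r)<\frac1{1-r-r^2}\qquad(0<r\le\tfrac12).
\end{equation}

We can now prove the main theorem of \cite{BF}, with the range of convergence
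made explicit.

\begin{theorem}\label{main}
Let $\Lambda$ be any set of nonempty partitions and let
$\G\in\{\GL,\U,\Symp\}$. The limit $\Lambda_{\G(\infty,q)}$ exists for every
$q$. There is a series $F_\G\in\ZZ[[x]]$, independent of $q$ (apart from its
parity when $\G=\Symp$), such that $F_\G(q^{-1})$ converges absolutely to
$\Lambda_{\G(\infty,q)}$ for all $q\ge3$, and also for $q=2$ when $\G=\GL$.
\end{theorem}

\begin{proof}
Suppose that $\|f\|_{1/2}<\infty$ and that $1-f$ has no terms of degree less
than $2$. Then $\|1-f_P\|_1\le4q^{-2d_P}\|1-f\|_{1/2}$, which is summable over
$P$. Hence the coefficients of $\prod_Pf_P(u)$ are absolutely summable, with
sum $\prod_Pf_P(1)$. If $(1)\notin\Lambda$, this applies to $f=g$. Then
$p_n\to0$, and we take $F_\G=0$.

If $(1)\in\Lambda$, write $g=1+x/(1-y)+R$, where $R$ collects the $w_\lambda$
with $|\lambda|\ge2$. The same observation applies to
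\begin{equation}\label{h}
h=(1-x)g=1+\frac{x(y-x)}{1-y}+(1-x)R .
\end{equation}
As $Z_0(u/q)=(1-u)/\kappa(u/q)$, we have
$(1-u)\sum p_nu^n=\kappa(u/q)\prod_Ph_P(u)$. The partial sums of the
coefficients on the left are the $p_n$. So the limit exists, and
\begin{equation}\label{lim}
\Lambda_{\G(\infty,q)}=\kappa(q^{-1})\prod_Ph(q^{-d_P},\eps_Pq^{-d_P}).
\end{equation}
By \eqref{bound}, $\|R\|_{1/3}<\frac95-\frac32=\frac3{10}$, whence
\[
\|1-h\|_{1/3}<\tfrac13+\tfrac43\cdot\tfrac3{10}<1 .
\]
Apply Lemma \ref{euler} to $h$ with $r=\frac13$, and put $F_\G=\kappa E$.

For $\GL$ all signs are $1$, so $h$ may be replaced in \eqref{lim} by
$h(x,x)=1+(1-x)R(x,x)$. This series has nonnegative coefficients, because
every $w_\lambda$ in $R$ has a factor $1-y$ in its denominator. By
\eqref{bound}, $R(\frac12,\frac12)<4-2$. Thus $\|1-h(x,x)\|_{1/2}<1$, and
Lemma \ref{euler} applies with $r=\frac12$.
\end{proof}

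The series $F_\G$ is unique, since the points $q^{-1}$ accumulate at $0$.

\medskip
\noindent{\bf Remark:} The proof is an algorithm. For separable elements
$R=0$, and
\[
h=(1-x^2)(1+xy)(1-x^2y)(1+xy^2)(1-x^2y^2)(1+x^3y)(1+xy^3)\cdots,
\]
where the omitted monomials have degree at least $5$. By \eqref{contrib},
\[
F_\U\equiv\frac{(1-x)(1-x^3)}{1+x^3}\equiv1-x-2x^3\pmod{x^4},
\]
in agreement with \eqref{sU}.
\medskip

The parity theorem of \cite{BF} can now be read off from Lemma \ref{zeta}.

\begin{theorem}\label{parity}
For every $\Lambda$, the series $F_\GL$ and $F_\U$ are congruent modulo $2$.
\end{theorem}

\begin{proof}
We may assume that $(1)\in\Lambda$. Construct both series from the same
factorization of $h$, with $r=\frac13$. The formulas for $\kappa$, $Z_0$ and
$Z_1$ in the two groups differ only in signs, so the two products agree
modulo $2$ factor by factor.
\end{proof}

\section{Coefficients in fixed dimension}\label{finite}

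For a group of fixed dimension, it is enough to factor $g$ in place of $h$.

\begin{theorem}\label{fixed}
Fix $\Lambda$, $n$ and $\G\in\{\GL,\U,\Symp\}$. Then $p_n$ is given by a power
series in $q^{-1}$ with integer coefficients, which is independent of $q$
(apart from its parity when $\G=\Symp$) and converges absolutely for all
$q\ge2$.
\end{theorem}

\begin{proof}
The series $1-g$ is divisible by $x$, and $\|1-g\|_{1/2}<3$ by \eqref{bound}.
So $\|1-g\|_{1/6,1/2}<1$. Lemma \ref{factor}, applied with this norm, gives
$g=\prod_\nu(1-M_\nu)$, where each $M_\nu=\pm x^iy^j$ has $i\ge1$. The factor
of $g_P(u)$ coming from $M_\nu$ is $1\mp\eps_P^{\,j}t^{d_P}$, with
$t=u^iq^{-i-j}$. For $|u|\le\frac13$ we have $|qt|\le2\|M_\nu\|\le\frac13$,
and so $\sum_P|t|^{d_P}\le6\|M_\nu\|$ by Lemma \ref{zeta}. We may therefore
take the product over $P$ first, and $\sum p_nu^n$ is the product over $\nu$
of the expressions \eqref{contrib}.

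Regard these expressions as series in $u$ and $q^{-1}$, with the norm
$\|\cdot\|_{1/3,1/2}$. Each is a product of at most six series
$(1\pm T)^{\pm1}$, where $T\in\{t,qt,t^2,qt^2\}$ is a monomial of norm at most
$2\|M_\nu\|\le\frac13$. So the whole product converges in norm to an element
of $\ZZ[[u,q^{-1}]]$. Now take the coefficient of $u^n$.
\end{proof}

\section{The field of two elements}\label{two}

This section accounts for the one value of $q$ at which Theorem \ref{main}
does not assert convergence. The integral series still determines the limiting
probability there, but it need not converge.

\begin{prop}\label{qtwo}
Let $\G=\U$, or let $\G=\Symp$ with $q$ even.
\begin{enumerate}
\item For every $\Lambda$, the series $F_\G$ continues analytically to a
neighbourhood of $[0,\frac12]$, and the value at $\frac12$ is
$\Lambda_{\G(\infty,2)}$.
\item For $\Lambda=\{(1)\}$, the series $F_\G$ diverges at $x=\frac12$.
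\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $(1)\in\Lambda$. Let $N_{d,\eps}(q)$ be the number of
blocks of size $d$ and sign $\eps$. By the M\"obius formulas of
\cite[Section 1.3]{FNP}, it is a polynomial in $q$ of degree at most $d$, and
the sum of the absolute values of its coefficients is bounded independently of
$d$. Consider
\begin{equation}\label{cont}
\kappa(x)\exp\Bigl(\sum_{d\ge1}\sum_{\eps=\pm1}
N_{d,\eps}(x^{-1})\log h(x^d,\eps x^d)\Bigr).
\end{equation}
The functions $h(x,\pm x)$ are holomorphic in the unit disc by \eqref{hall}.
They are $1+O(x^2)$ at $0$, and they are positive on $[0,1)$ because
$w_\lambda(x,\pm x)\ge0$ there. So each term of the sum is holomorphic near
$[0,\frac12]$. For large $d$ the terms are holomorphic and uniformly
$O((3/4)^d)$ on $|x|<\frac34$. Thus \eqref{cont} is holomorphic near
$[0,\frac12]$. By \eqref{lim}, its value at $q^{-1}$ is
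$\Lambda_{\G(\infty,q)}$ for $q=2,4,8,\dots$. It therefore agrees with $F_\G$
near $0$, and the first assertion follows.

For $\Lambda=\{(1)\}$, equation \eqref{h} gives $h(x,x)=1$ and
\[
h(x,-x)=\frac{(1-x)(1+2x)}{1+x}.
\]
Put $N=N_{1,-1}$. For $|x|<\frac12$, formula \eqref{cont} becomes
\[
F_\G(x)=(1+2x)^{N(1/x)}H(x),
\]
where $H$ is holomorphic and has no zeros in $|x|<2^{-1/2}$. Now $N(q)=q+1$
for $\U$ and $N(q)=q/2$ for $\Symp$, so in both cases
$N(1/x)=-1+O(1+2x)$ near $x=-\frac12$. Hence $(1+2x)F_\G(x)$ tends to
$H(-\frac12)\ne0$ as $x$ decreases to $-\frac12$. But if
$F_\G=\sum a_nx^n$ converged at $\frac12$, then $a_n2^{-n}\to0$, and with
$\rho=-2x$ we would have
\[
|(1+2x)F_\G(x)|\le(1-\rho)\sum_n|a_n|2^{-n}\rho^n\longrightarrow0
\]
as $\rho$ increases to $1$. This is a contradiction.
\end{proof}

\end{document}
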